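\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pol}{\mathscr{P}}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\Xh}{\widehat{X}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of Modular Nuclearity\\ for the Ising S--Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

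\begin{document}
\maketitle

\begin{abstract}
Lechner's theorem on the existence of local observables in the factorizing
model with $S_2=-1$ is given an elementary proof. If a vector $A\Omega$ in
Fermionic Fock space is expanded along a real orthonormal basis of the
localization subspace, all coefficients are bounded by $\|A\|$. This yields the
general nuclearity criterion behind the theorem, with the square root of the
original bound. In the model the basis can be written down explicitly.
\end{abstract}

\section{Introduction}

Following ideas of Schroer and Wiesbrock \cite{Sch,SW}, a two-dimensional
quantum field theory with a given factorizing S-matrix can be constructed in two
steps. One first defines von Neumann algebras $\A(W)$ for wedges $W$
\cite{Le03}, and then shows that the algebras of overlapping opposite wedges
have large intersections. Buchholz and Lechner \cite{BL} reduced the second step
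to the modular nuclearity condition of \cite{BDL}. It asks that the maps
\begin{equation}\label{mnc}
 \Xi(x):\A(W_L)\longrightarrow\Hil,\qquad
 \Xi(x)(A):=\Delta^{1/4}U(x)A\Omega,\qquad x\in W_L,
\end{equation}
be nuclear. Here $W_L$ is the left wedge, $U$ represents the translations, and
$\Delta$ is the modular operator of $\A(W_L)$ in the vacuum $\Omega$.

For the Ising scattering function $S_2=-1$, this condition was proved by Lechner
\cite{Le05}, by means of a general criterion on Fermionic Fock space. His proof
adapts the method of \cite{BW,BJ}. It constructs two families of graded
derivations from the time zero fields, estimates them with the help of the
symplectic complement, and expands $\Xi(x)(A)$ in the eigenbasis of an auxiliary
operator which dominates two trace class operators. The one-particle input is
taken from \cite{BL}. An expansion based on an auxiliary trace class operator
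had also been used for Dirac fields by D'Antoni and Hollands \cite{DH}. The
criterion of \cite{Le05} is presented again in \cite[App.~A.2.1]{Le06}, and is
the starting point for the Fermionic results of Lechner and Sanders \cite{LS}.
A second approach \cite{Le08,AL} treats more general scattering functions, using
contraction expansions and Hardy spaces in several variables.

Here we expand along a basis $(e_k)$ of the real localization subspace itself,
orthonormal only for the \emph{real part} of the scalar product. The fields
$\phi_k=\phi(e_k)$ are then anticommuting selfadjoint unitaries, so a polynomial
in them has the form $A=B+\phi_kC$, where $B$ and $C$ do not involve $\phi_k$,
and $\|C\|\leq\|A\|$. The part of $A\Omega$ which contains $e_k$ is just
$e_k\wedge C\Omega$. Repeating this step shows that
\begin{equation}\label{idea}
 A\Omega=\sum_{n\geq0}\ \sum_{k_1<\dots<k_n}
 c_{k_1\dots k_n}\;e_{k_1}\wedge\dots\wedge e_{k_n},
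 \qquad |c_{k_1\dots k_n}|\leq\|A\|.
\end{equation}
The vectors in this sum are not orthogonal, but nuclearity does not require them
to be, and the triangle inequality finishes the proof.

The decomposition $A=B+\phi_kC$ and the derivative $A\mapsto C$ are standard in
analysis on Clifford algebras \cite{Gr,CL}, and the idea of removing particles
by graded commutators is already in \cite{Le05}. The basis which we use in the
model is the classical monomial basis of the Hardy space of the disc,
transplanted to a strip. What appears to be new is the use of \eqref{idea} to
prove nuclearity. No nuclearity or trace class estimate is quoted. As in
\cite{Le05}, we take from the literature the basic properties of the wedge
algebras and the general consequences of modular nuclearity.

Section two proves the general criterion, and section three treats the model.
Two further remarks are made in the Conclusions.

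\section{Nuclear Maps on Clifford Algebras}

Let $\Hil$ be the antisymmetric Fock space over a complex Hilbert space $\K$,
with vacuum $\Omega$, particle number operator $N$, and creation and
annihilation operators $a^*(\psi)$, $a(\psi)$ of norm $\|\psi\|$. The
selfadjoint fields $\phi(\psi):=a^*(\psi)+a(\psi)$ are real linear in
$\psi\in\K$ and satisfy
\begin{equation}\label{cliff}
 \phi(\psi)\phi(\xi)+\phi(\xi)\phi(\psi)=2\re\langle\psi,\xi\rangle\cdot1 .
\end{equation}
In particular $\|\phi(\psi)\|=\|\psi\|$. For a real subspace $\LL\subset\K$ we
put $\A(\LL):=\{\phi(\psi):\psi\in\LL\}''$. This algebra is already generated by
the fields of any family whose real span is dense in $\LL$. If $X$ is a
selfadjoint operator on $\K$, then $\Xh$ denotes its second quantization, the
selfadjoint operator on $\Hil$ which acts as $X^{\otimes n}$ on $n$ particles.

\begin{definition}
A linear map $\Xi$ from a Banach space $\A$ to $\Hil$ is nuclear if
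$\Xi=\sum_j\rho_j(\,\cdot\,)\Psi_j$ for countably many $\rho_j\in\A^*$,
$\Psi_j\in\Hil$ with $\sum_j\|\rho_j\|\,\|\Psi_j\|<\infty$. The infimum of these
sums is the nuclear norm $\|\Xi\|_1$.
\end{definition}

The criterion of \cite{Le05} concerns the following situation. We are given an
antiunitary involution $\Gamma$ on $\K$ and two closed, $\Gamma$-invariant
complex subspaces $\LL_\varphi$, $\LL_\pi$, with orthogonal projections
$E_\varphi$, $E_\pi$. We put
\[
 \LL:=(1+\Gamma)\LL_\varphi+(1-\Gamma)\LL_\pi
\]
and assume that $\Omega$ is separating for $\A(\LL)$. Finally, $X$ is a strictly
positive selfadjoint operator on $\K$, possibly unbounded, which commutes with
$\Gamma$.

\begin{proposition}\label{prop}
If $E_\varphi X$ and $E_\pi X$ have trace class extensions, then
$\A(\LL)\Omega\subset\dom\Xh$, and the map $\Xi_\LL:A\mapsto\Xh A\Omega$ is
nuclear on $\A(\LL)$, with
\begin{equation}\label{bound}
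 \|\Xi_\LL\|_1\leq e^{\|E_\varphi X\|_1}\cdot e^{\|E_\pi X\|_1}.
\end{equation}
\end{proposition}

In \cite[Prop.~2.2]{Le05} the domain inclusion is a hypothesis, and the bound is
the square of \eqref{bound}. The proof rests on the following Lemma, in which
$\Gamma$ plays no part. Call a finite or infinite sequence $(e_k)$ in $\K$
\emph{admissible} if it is linearly independent over $\Cl$ (with respect to
finite linear combinations) and $\re\langle e_k,e_l\rangle=\delta_{kl}$.

\begin{lemma}\label{main}
Let $(e_k)$ be admissible, let $\M$ be the von Neumann algebra generated by the
$\phi(e_k)$, and let $X$ be any selfadjoint operator on $\K$ with
$e_k\in\dom X$ and $\sum_k\|Xe_k\|<\infty$. Then $\M\Omega\subset\dom\Xh$, and
$A\mapsto\Xh A\Omega$ is nuclear on $\M$, with nuclear norm at most
\[
 \prod_k\big(1+\|Xe_k\|\big)\leq\exp\sum_k\|Xe_k\| .
\]
\end{lemma}

\begin{proof}
Let $\pol$ be the unital $*$-algebra generated by the $\phi_k:=\phi(e_k)$. For a
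finite index set $I=\{k_1<\dots<k_n\}$ put
$e_I:=a^*(e_{k_1})\cdots a^*(e_{k_n})\Omega$, with $e_\emptyset=\Omega$. These
exterior products are linearly independent because the $e_k$ are. Their span is
stable under all $a^*(e_k)$ and $a(e_k)$, so each $A\in\pol$ has a unique finite
expansion
\begin{equation}\label{exp}
 A\Omega=\sum_I\rho_I(A)\,e_I .
\end{equation}

Fix $k$. By \eqref{cliff}, the $\phi_l$ anticommute and have square $1$. Hence
$A=B+\phi_kC$, where $B$ and $C$ are polynomials in the $\phi_l$ with $l\neq k$.
Conjugation by $\phi_k$ and conjugation by $Z:=(-1)^N$ agree on such
polynomials, whereas $Z\phi_kZ=-\phi_k$. Therefore
\begin{equation}\label{D}
 C=D_k(A):=\tfrac12\,(\phi_kA-ZAZ\phi_k).
\end{equation}
Now write
\[
 A\Omega=\big(B\Omega+a(e_k)C\Omega\big)+a^*(e_k)\,C\Omega .
\]
The span of the $e_J$ with $k\notin J$ is stable under all annihilation
operators and under the $a^*(e_l)$, $l\neq k$. So it contains both $C\Omega$ and
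the term in brackets. Comparing coefficients, we get
$\rho_I(A)=\rho_{I\setminus\{k\}}(C)$ whenever $k=\min I$. As
$\rho_\emptyset(A)=\langle\Omega,A\Omega\rangle$, it follows that
\begin{equation}\label{rho}
 \rho_I(A)=\langle\Omega,\,D_{k_n}\cdots D_{k_1}(A)\,\Omega\rangle .
\end{equation}
Formula \eqref{D} defines $D_k$ as an ultraweakly continuous contraction on all
of $\B(\Hil)$. Thus \eqref{rho} extends $\rho_I$ to a normal functional on $\M$
with $\|\rho_I\|\leq1$. Since
$\Xh e_I=a^*(Xe_{k_1})\cdots a^*(Xe_{k_n})\Omega$,
\begin{equation}\label{sum}
 \sum_I\|\rho_I\|\,\|\Xh e_I\|\leq\sum_I\prod_{k\in I}\|Xe_k\|
 =\prod_k\big(1+\|Xe_k\|\big).
\end{equation}

So $\Xi:=\sum_I\rho_I(\,\cdot\,)\Xh e_I$ is a nuclear map on $\M$ obeying the
stated bound. For $\Phi\in\dom\Xh$, the normal functionals
$A\mapsto\langle\Xh\Phi,A\Omega\rangle$ and $A\mapsto\langle\Phi,\Xi(A)\rangle$
agree on $\pol$ by \eqref{exp}, and hence on its ultraweak closure $\M$. As
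$\Xh$ is selfadjoint, this says that $A\Omega\in\dom\Xh$ and
$\Xh A\Omega=\Xi(A)$ for all $A\in\M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We only have to choose the basis. The operator
$T:=XE_\varphi=(E_\varphi X)^*$ is everywhere defined, of trace class, and
commutes with $\Gamma$. So $T^*T$ restricts to an injective compact operator on
$\LL_\varphi$ with $\Gamma$-invariant eigenspaces. Choose an orthonormal
eigenbasis $(u_j)$ of $\LL_\varphi$ with $\Gamma u_j=u_j$. Then
$\sum_j\|Xu_j\|=\|E_\varphi X\|_1$. Choose a basis $(v_j)$ of $\LL_\pi$ in the
same way, and let $(e_k)$ enumerate the vectors $u_j$ and $iv_j$.

The closed real spans of the $u_j$ and of the $iv_j$ are
$(1+\Gamma)\LL_\varphi$ and $(1-\Gamma)\LL_\pi$, respectively. Scalar products
of $\Gamma$-invariant vectors are real, so
$\re\langle e_k,e_l\rangle=\delta_{kl}$, and the $\phi(e_k)$ generate
$\A(\LL)$. If a finite sum $\sum_kc_ke_k$ vanishes, then $\sum_kc_k\phi(e_k)$
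annihilates the separating vector $\Omega$ and is therefore zero. Its
anticommutator with $\phi(e_l)$ is $2c_l$, so all $c_l$ vanish. Hence $(e_k)$ is
admissible, and Lemma \ref{main} gives \eqref{bound}.
\end{proof}

\section{Application to the Ising S--Matrix}

We turn to the model with mass $m>0$ and S-matrix $S=(-1)^{N(N-1)/2}$, as
defined in \cite{Le05}. At this point one could conclude as is done there, by
combining Proposition \ref{prop} with the trace class estimates of
\cite[Sec.~4]{BL}. We shall instead apply Lemma \ref{main} directly, which makes
these estimates unnecessary.

The Hilbert space $\Hil$ is the antisymmetric Fock space over
$\K=L^2(\Rl,d\te)$. The translations act on $\K$ by
\[
 (U(x)\psi)(\te)=e^{ip(\te)x}\psi(\te),\qquad
 p(\te)x=m(x_0\cosh\te-x_1\sinh\te),
\]
and on $\Hil$ by second quantization, so that
$U(x)\phi(\psi)U(x)^*=\phi(U(x)\psi)$. The wedges are the translates of
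$W_L=\{x\in\Rl^2:x_1<-|x_0|\}$ and $W_R=-W_L$. With
$\tilde f(q)=\int f(y)e^{-iqy}dy$, the real subspace $\LL(W_L)\subset\K$ is the
closure of the set of functions
\begin{equation}\label{psi}
 \psi(\te)=\tilde f(m\sinh\te)+im\cosh\te\;\tilde g(m\sinh\te),
\end{equation}
where $f,g$ are real Schwartz functions supported in $(-\infty,0]$. (This is the
space $(1+\Gamma)\LL_\varphi(W_L)+(1-\Gamma)\LL_\pi(W_L)$ of \cite{Le05}.) The
wedge algebras are
\[
 \A(W_L+x):=U(x)\A(\LL(W_L))U(x)^*,\qquad \A(W_R+x):=\A(W_L+x)' .
\]
Every double cone is a translate of some $\OO_x=W_L\cap(W_R+x)$, $x\in W_L$, and
its algebra is the corresponding translate of
\[
 \A(\OO_x):=\A(W_L)\cap\A(W_L+x)' .
\]

We use two published results.
\begin{itemize}
\item[(A)] \cite{Le03}, \cite[Sec.~3 and Prop.~3.1]{BL}; see also
\cite[Prop.~4.1]{BS}. The representation $U$ has positive energy, and its only
invariant vectors are the multiples of $\Omega$. One has
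$\A(W_L+x)\subset\A(W_L)$ for $x\in W_L$. The vector $\Omega$ is cyclic and
separating for $\A(W_L)$, and the modular group is given by the boosts:
$\Delta^{1/4}=\Xh$, where $X=e^{-\pi P/2}$ and $P=-i\,d/d\te$.
\item[(B)] \cite[Prop.~2.2]{BL}. In this situation, suppose that the maps
\eqref{mnc} are nuclear for all $x\in W_L$. Then the inclusions
$\A(W_L+x)\subset\A(W_L)$ are split, and their relative commutants are
isomorphic to the hyperfinite factor of type III$_1$ and have cyclic and
separating vectors.
\end{itemize}
Let $\psi$ be continuous on $0\leq\im\zeta\leq\pi/2$, analytic inside, and
$O(e^{-|\re\zeta|/2})$. A shift of contour in its Fourier integral shows that
\begin{equation}\label{shift}
 \psi\in\dom X,\qquad (X\psi)(\te)=\psi(\te+\tfrac{i\pi}2).
\end{equation}

To define the basis, consider on the strip $0\leq\im\zeta\leq\pi$ the functions
\[
 z(\zeta):=\tanh\big(\tfrac\zeta2-\tfrac{i\pi}4\big),\qquad
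 c(\zeta):=\sqrt{2\pi}\,\cosh\big(\tfrac\zeta2-\tfrac{i\pi}4\big),\qquad
 e_k:=\frac{z^k}{c},\quad k=0,1,2,\dots
\]
The function $z$ maps the strip onto the closed unit disc without the points
$\pm1$, conformally in the interior, and
$|c(\te+i\la)|^2=\pi(\cosh\te+\sin\la)$. On the real line $z(\te)=e^{it}$ with
$-\pi<t<0$ and $dt=d\te/\cosh\te$. For continuous functions $F,G$ on the circle,
the scalar product of $\K$ therefore becomes
\begin{equation}\label{circle}
 \Big\langle\frac{F\circ z}{c},\frac{G\circ z}{c}\Big\rangle
 =\frac1\pi\int_{-\pi}^0\overline{F(e^{it})}\,G(e^{it})\,dt .
\end{equation}

\begin{lemma}\label{basis}
The sequence $(e_k)$ is admissible, and its closed real span contains
$\LL(W_L)$.
\end{lemma}

\begin{proof}
By \eqref{circle},
$\re\langle e_k,e_l\rangle=\frac1\pi\int_{-\pi}^0\cos((k-l)t)\,dt=\delta_{kl}$.
The $e_k$ are linearly independent, since a non-zero polynomial cannot vanish on
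an arc.

Let $\psi$ be as in \eqref{psi}. By the support condition, $\tilde f$ and
$\tilde g$ are analytic in the upper half plane, and continuous and rapidly
decreasing on its closure. On the strip, $\im\sinh\zeta\geq0$ and
$|\sinh\zeta|\geq|\sinh\re\zeta|$. So $c\psi$ extends analytically to the strip
and tends to zero uniformly at both ends. In other words, $c\psi=F\circ z$ with
$F$ analytic in the disc and continuous on its closure.

On the middle line $\zeta=\te+\frac{i\pi}2$ we have $\sinh\zeta=i\cosh\te$ and
$i\cosh\zeta=-\sinh\te$. As $\tilde f$ and $\tilde g$ are real on the positive
imaginary axis, $c\psi$ is real on this line, which $z$ maps onto $(-1,1)$.
Hence the Taylor coefficients $F_k$ of $F$ at $0$ are real. The Taylor series
converges to $F$ in $L^2$ of the circle, so $\psi=\sum_kF_ke_k$ in $\K$ by
\eqref{circle}.
\end{proof}

Now fix $x\in W_L$ and put $s:=|x_1|-|x_0|>0$. For $0\leq\la\leq\pi$,
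\[
 |e^{ip(\te+i\la)x}|=e^{m\sin\la\,(x_1\cosh\te-x_0\sinh\te)}
 \leq e^{-ms\sin\la\cosh\te}.
\]
Thus \eqref{shift} applies to $U(x)e_k$ and gives
\[
 |(XU(x)e_k)(\te)|\leq
 \frac{e^{-ms\cosh\te}\,|\tanh(\te/2)|^k}{\sqrt{2\pi}\,\cosh(\te/2)} .
\]
With $u:=\cosh\te\geq1$ we have $\tanh^2(\te/2)=\frac{u-1}{u+1}\leq e^{-2/u}$.
The numerator is therefore at most $e^{-(msu+k/u)}$. Here $msu+k/u$ is at least
$ms$ and at least $2\sqrt{msk}$, hence at least the mean of the two. The
reciprocal of the denominator has $L^2$-norm $\sqrt{2/\pi}<1$. Consequently
\begin{equation}\label{decay}
 \|XU(x)e_k\|\leq e^{-ms/2-\sqrt{msk}},\qquad
 \sum_{k=0}^\infty\|XU(x)e_k\|\leq e^{-ms/2}\Big(1+\frac2{ms}\Big),
\end{equation}
where we used $\int_0^\infty e^{-\sqrt{mst}}\,dt=2/(ms)$.

By Lemma \ref{basis}, the sequence $(U(x)e_k)$ is admissible, and its fields
generate a von Neumann algebra which contains $\A(W_L+x)$. Since
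$\Xi(x)(A)=\Xh\,U(x)AU(x)^*\,\Omega$, Lemma \ref{main} and \eqref{decay} show
that $\Xi(x)$ is nuclear. Together with (B), this proves the main result of
\cite[Prop.~3.1]{Le05}, with an explicit bound.

\begin{proposition}\label{ising}
For the S-matrix $S=(-1)^{N(N-1)/2}$ and every $x\in W_L$, the map $\Xi(x)$ is
nuclear, and
\[
 \|\Xi(x)\|_1\leq\exp\Big(e^{-ms/2}\Big(1+\frac2{ms}\Big)\Big),
 \qquad s=|x_1|-|x_0| .
\]
The algebra $\A(\OO)$ of every double cone $\OO$ is isomorphic to the
hyperfinite factor of type III$_1$. It has cyclic vectors, and in particular it
is non-trivial.\hfill$\square$
\end{proposition}

\section{Conclusions}

Both the general criterion and the existence of local observables for $S_2=-1$
have been obtained from the coefficient formula \eqref{rho}. The same formula
gives more than nuclearity. For $0<p\leq1$, the computation \eqref{sum} reads
\[
 \sum_I\|\rho_I\|^p\,\|\Xh e_I\|^p\leq\prod_k\big(1+\|Xe_k\|^p\big),
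\]
so by \eqref{decay} the maps $\Xi(x)$ are $p$-nuclear for all such $p$.

Since Proposition \ref{prop} contains the criterion of \cite{Le05}, it also
covers the application made there to the energy nuclearity of free Fermi fields,
where $X$ is the exponential $e^{-\beta\omega}$ of the one-particle Hamiltonian.
On the other hand, the argument depends on the Clifford relations
\eqref{cliff}, and it makes no statement about non-constant scattering
functions.

\begin{thebibliography}{99}
\small

\bibitem{AL} S.~Alazzawi and G.~Lechner, \emph{Inverse scattering and locality
in integrable quantum field theories}, arXiv:1608.02359.

\bibitem{BDL} D.~Buchholz, C.~D'Antoni and R.~Longo, \emph{Nuclear maps and
modular structures I: General properties}, J. Funct. Anal. \textbf{88} (1990)
233--250.

\bibitem{BJ} D.~Buchholz and P.~Jacobi, \emph{On the nuclearity condition for
massless fields}, Lett. Math. Phys. \textbf{13} (1987) 313--323.

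\bibitem{BL} D.~Buchholz and G.~Lechner, \emph{Modular nuclearity and
localization}, Ann. Henri Poincar\'e \textbf{5} (2004) 1065--1080,
arXiv:math-ph/0402072.

\bibitem{BS} D.~Buchholz and S.~J.~Summers, \emph{String- and brane-localized
causal fields in a strongly nonlocal model}, J. Phys. A \textbf{40} (2007)
2147--2163, arXiv:math-ph/0512060.

\bibitem{BW} D.~Buchholz and E.~H.~Wichmann, \emph{Causal independence and the
energy-level density of states in local quantum field theory}, Commun. Math.
Phys. \textbf{106} (1986) 321--344.

\bibitem{CL} E.~A.~Carlen and E.~H.~Lieb, \emph{Optimal hypercontractivity for
Fermi fields and related non-commutative integration inequalities}, Commun.
Math. Phys. \textbf{155} (1993) 27--46.

\bibitem{DH} C.~D'Antoni and S.~Hollands, \emph{Nuclearity, local
quasiequivalence and split property for Dirac quantum fields in curved
spacetime}, Commun. Math. Phys. \textbf{261} (2006) 133--159,
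arXiv:math-ph/0106028.

\bibitem{Gr} L.~Gross, \emph{Hypercontractivity and logarithmic Sobolev
inequalities for the Clifford-Dirichlet form}, Duke Math. J. \textbf{42} (1975)
383--396.

\bibitem{Le03} G.~Lechner, \emph{Polarization-free quantum fields and
interaction}, Lett. Math. Phys. \textbf{64} (2003) 137--154.

\bibitem{Le05} G.~Lechner, \emph{On the existence of local observables in
theories with a factorizing S-matrix}, J. Phys. A \textbf{38} (2005) 3045--3056,
arXiv:math-ph/0405062.

\bibitem{Le06} G.~Lechner, \emph{On the construction of quantum field theories
with factorizing S-matrices}, PhD thesis, G\"ottingen (2006),
arXiv:math-ph/0611050.

\bibitem{Le08} G.~Lechner, \emph{Construction of quantum field theories with
factorizing S-matrices}, Commun. Math. Phys. \textbf{277} (2008) 821--860,
arXiv:math-ph/0601022.

\bibitem{LS} G.~Lechner and K.~Sanders, \emph{Modular nuclearity: A generally
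covariant perspective}, Axioms \textbf{5} (2016) 5, arXiv:1511.09027.

\bibitem{Sch} B.~Schroer, \emph{Modular localization and the
bootstrap-formfactor program}, Nucl. Phys. B \textbf{499} (1997) 547--568.

\bibitem{SW} B.~Schroer and H.-W.~Wiesbrock, \emph{Modular constructions of
quantum field theories with interactions}, Rev. Math. Phys. \textbf{12} (2000)
301--326.

\end{thebibliography}

\end{document}
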